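\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NI}{\overline{\mathbb{N}}}
\newcommand{\I}{\infty}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\one}{\mathbf{1}}

\title[The algebra of an invertible isometry]{The Banach algebra of an invertible isometry of an $L^p$-space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gardella and Thiel showed that the Banach algebra generated by an invertible isometry of an $L^p$-space and its inverse is determined isometrically by a sequence of subsets of the circle, the spectral configuration of the isometry. We give a short proof of their theorem.

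On the set of points of period $n$, the isometry is the product of an invariant unimodular function and an isometry of order $n$. Given this factorization, two direct computations yield the norm of every Laurent polynomial in the isometry, for finite and infinite periods at once. No cross-section, change of measure, normalization of the weight or approximation by step functions is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gelfand transform turns the elements of a commutative Banach algebra into functions, but it usually forgets their norms. For a unitary $v$ on a Hilbert space nothing is lost, since $\|f(v)\|$ is the maximum of $|f|$ on the spectrum of $v$. For an invertible isometry of an $L^p$-space with $p\neq 2$, the spectrum no longer suffices. Multiplication by $z$ on $L^p(S^1)$ and the bilateral shift on $\ell^p(\Z)$ both have spectrum $S^1$. Together with their inverses, the first generates $C(S^1)$, while the second generates Herz's algebra $F^p(\Z)$ of $p$-pseudofunctions \cite{Herz}.

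Gardella and Thiel found the missing invariant in \cite{GT}. By the theorem of Banach and Lamperti, an invertible isometry $v$ is a weighted composition operator. Sorting the points of the underlying space by their period splits $v$ into a direct sum of isometries $v_n$, for $n=1,2,\ldots,\I$. The sequence $\sigma(v)$ of their spectra is the \emph{spectral configuration} of $v$. Theorem~5.18 in \cite{GT} identifies the Banach algebra generated by $v$ and $v^{-1}$ with an algebra of functions $F^p(\sigma(v))$. At its center is the formula
\[
\|f(v)\|=\sup_{n}\ \sup_{t\in\spec(v_n)}\|f(ts_n)\|,
\]
where $f$ is a Laurent polynomial and $s_n$ is the shift on the $\ell^p$-space of the cyclic group of order $n$. This description was used in \cite{GT} and \cite{GTquot} to show that quotients of algebras acting on $L^p$-spaces need not act on $L^p$-spaces.

The original proof, which is the only one we know of, treats finite and infinite periods separately. For finite periods, it takes a Borel cross-section, normalizes the weight and passes to an invariant measure (Lemmas~5.1, 5.2 and~5.4 in \cite{GT}). It then compares $v_n$ with a direct sum of matrices through two approximation arguments (Theorem~5.9 there). For infinite period, it builds towers by induction and uses a theorem on $L^p$-operator algebras of amenable groups (Lemma~5.12 and Theorems~5.14 and~2.3 there).

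The point of the present paper is that finite periods need no separate treatment. If $n$ is finite, then $v_n^n$ is multiplication by an invariant function, and dividing $v_n$ by an $n$-th root of this function leaves an isometry of order $n$. The two estimates that handle infinite period then apply word for word, with $\Z$ replaced by $\Z/n\Z$. They are written in terms of the powers of this isometry, so its weight never enters them. Apart from the Banach--Lamperti theorem, which is needed to define $\sigma(v)$, the proof uses only textbook facts.

The two estimates themselves rest on known ideas. The upper one is the transference argument of Calder\'on \cite{Cal} and of Coifman and Weiss \cite{CW}. The lower one tests the operator on a tower, as in Theorem~5.14 of \cite{GT}. Their combination, Proposition~\ref{prop:norm}, is an elementary instance of the comparison between weighted composition operators over a free action and their regular representations. For this theory, see Antonevich and Lebedev \cite{AL} and, on $L^p$-spaces, Lebedev \cite{Leb1,Leb2}. The decomposition by periods and the rotation invariance of the resulting spectra are also classical; see Arendt and Hart \cite{AH}.

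One definition needs care. In \cite{GT}, the algebra $F^p(\sigma)$ is introduced as the set of all continuous functions of finite norm, and is then treated as the closure of the Laurent polynomials (Theorem~3.5(2) there). We define it as the closure. Remark~\ref{rem:definition} shows that the two descriptions agree except in one case, in which the theorem holds only for the closure.

Sections~2 and~3 set up spectral configurations and isometries. Section~4 contains the proof of the main result, Theorem~\ref{thm:main}. In Section~5 we deduce that, on an arbitrary $L^p$-space, the algebra is either $F^p(\Z)$ or isomorphic to $C(\spec(v))$. Statements of \cite{GT} are numbered as in the arXiv version, and none of them is used in our proofs.

\medskip

Throughout, $p\in[1,\I)$ is fixed, and $L^p$-spaces are complex and nonzero. Put $\NI=\{1,2,\ldots,\I\}$. For finite $n$, let $\Z_n=\Z/n\Z$ and let $\Omega_n$ be the group of $n$-th roots of unity; let $\Z_\I=\Z$ and $\Omega_\I=S^1$. The shift $s_n$ on $\ell^p(\Z_n)$ is given by $(s_n\eta)(k)=\eta(k-1)$. \emph{Polynomial} always means Laurent polynomial. We write $m_g$ for multiplication by $g$, and $F^p(v,v^{-1})$ for the norm closure of the polynomials in an invertible isometry $v$.

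\section{Spectral configurations}

We start with two standard facts about spectra.

\begin{rem}\label{rem:spectra}
Let $v$ be an invertible isometry and put $A=F^p(v,v^{-1})$.

(1) The spectrum of $v$ in $A$ lies in $S^1$. It is therefore its own boundary, and so it equals the spectrum $\spec(v)$ of $v$ as an operator. A character of $A$ is determined by its value at $v$. Thus the Gelfand transform is a contraction $\Gamma\colon A\to C(\spec(v))$, and it sends $f(v)$ to $f|_{\spec(v)}$ for every polynomial $f$.

(2) Suppose that $\zeta\in S^1$ satisfies $\|f(\zeta v)\|=\|f(v)\|$ for all polynomials $f$. Then $v\mapsto\zeta v$ extends to an automorphism of $A$, and hence $\zeta\,\spec(v)=\spec(v)$.
\end{rem}

For $n\in\NI$ and $\zeta\in\Omega_n$, multiplication by $k\mapsto\zeta^k$ is an invertible isometry of $\ell^p(\Z_n)$ that conjugates $s_n$ to $\zeta s_n$. So for every polynomial $f$,
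\begin{equation}\label{eq:rot}
\|f(\zeta ts_n)\|=\|f(ts_n)\|\qquad(t\in S^1,\ \zeta\in\Omega_n).
\end{equation}
In particular, $\spec(s_\I)=S^1$. Put $F^p(\Z)=F^p(s_\I,s_\I^{-1})$. The $(k,l)$ matrix entry of $a\in F^p(\Z)$ is the $(k-l)$-th Fourier coefficient of $\Gamma(a)$, since this holds for the powers of $s_\I$. Hence $\Gamma$ is injective, and we regard $F^p(\Z)$ as an algebra of functions on $S^1$.

For finite $n$, the matrix $s_n$ is diagonalizable with spectrum $\Omega_n$. Thus $f(ts_n)$ makes sense for any function $f$ on $t\Omega_n$, namely
\begin{equation}\label{eq:calculus}
f(ts_n)=\sum_{\zeta\in\Omega_n}f(t\zeta)P_\zeta,
\qquad\text{where } P_\zeta=\frac1n\sum_{k\in\Z_n}\zeta^{-k}s_n^k .
\end{equation}
The eigenprojections $P_\zeta$ are nonzero contractions, so
\begin{equation}\label{eq:equiv}
\max_{t\Omega_n}|f|\leq\|f(ts_n)\|\leq n\max_{t\Omega_n}|f|.
\end{equation}
In the notation of \cite{GT}, the number $\|f(ts_n)\|$ is the norm of $(f(te^{2\pi ik/n}))_{k=0}^{n-1}$ in $F^p(\Z_n)$.

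\begin{df}\label{df:conf}
(Compare Definitions~3.3 and~3.4 in \cite{GT}.)
A \emph{spectral configuration} is a family $\sigma=(\sigma_n)_{n\in\NI}$ of closed subsets of $S^1$, not all empty, with $\Omega_n\sigma_n=\sigma_n$ for all $n$. Its \emph{order} $\ord(\sigma)$ is the supremum of those $n$ with $\sigma_n\neq\emptyset$. Let $\overline\sigma$ be the closure of $\bigcup_n\sigma_n$, which is $S^1$ if the order is infinite. For $f\in C(\overline\sigma)$, put
\[
\|f\|_\sigma=\sup\{\|f(ts_n)\|\colon n\in\NI,\ t\in\sigma_n\}.
\]
In accordance with \eqref{eq:rot}, a term with $n=\I$ stands for the norm of $f$ in $F^p(\Z)$, and is infinite if $f\notin F^p(\Z)$. Let $M^p(\sigma)$ be the normed algebra of those $f$ with $\|f\|_\sigma<\I$, and let $F^p(\sigma)$ be the closure of the polynomials in $M^p(\sigma)$.
\end{df}

Both algebras are complete. Indeed, $\|\cdot\|_\I\leq\|\cdot\|_\sigma$, so a Cauchy sequence $(f_j)$ in $M^p(\sigma)$ has a uniform limit $f$. For each $n$ and $t\in\sigma_n$ we have $\|(f-f_j)(ts_n)\|\to0$, by \eqref{eq:equiv} or by completeness of $F^p(\Z)$. Hence $\|f-f_j\|_\sigma\leq\sup_{i\geq j}\|f_i-f_j\|_\sigma\to0$.

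\section{Invertible isometries of $L^p$-spaces}

We call a measure space $(X,\mu)$ \emph{standard} if $X$ is a Borel subset of a Polish space and $\mu$ is a $\sigma$-finite Borel measure. Every separable $L^p$-space is isometrically isomorphic to the $L^p$-space of a standard measure space; see \cite{Lacey}.

\begin{df}
Let $(X,\mu)$ be standard, and let $T$ be a Borel automorphism of $X$ such that $T$ and $T^{-1}$ preserve null sets. An invertible isometry $v$ of $L^p(X,\mu)$ is \emph{spatial over $T$} if there is a Borel function $h\colon X\to\C\setminus\{0\}$ with
\[
v\xi=h\cdot(\xi\circ T^{-1})\qquad(\xi\in L^p(X,\mu)).
\]
\end{df}

In this situation, if $\xi$ vanishes outside $E$, then $v^k\xi$ vanishes outside $T^k(E)$ for all $k\in\Z$.

The following is the Banach--Lamperti theorem; see \cite{Lam} or Theorem~3.2.5 in \cite{FJ}. The passage from an automorphism of the measure algebra to a point map is in Section~15.C of \cite{Kec}.

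\begin{thm}\label{thm:BL}
If $p\neq2$ and $(X,\mu)$ is standard, then every invertible isometry of $L^p(X,\mu)$ is spatial over some $T$.
\end{thm}

For $p=2$, the spectral theorem represents a unitary on a separable Hilbert space as a multiplication operator. So for every $p$, an invertible isometry of a separable $L^p$-space can be identified with a spatial one.

\begin{df}\label{df:sigmav}
(Compare Definition~5.17 in \cite{GT}.)
Let $v$ be an invertible isometry of a separable $L^p$-space, identified with an isometry of $L^p(X,\mu)$ that is spatial over $T$. For $n\in\NI$, let $X_n$ be the set of points of \emph{period} $n$, that is, whose orbit has exactly $n$ elements. These sets form a partition of $X$ into invariant Borel sets, so $v$ is the $\ell^p$-direct sum of its restrictions $v_n$ to the spaces $L^p(X_n,\mu)$. Put
\[
\sigma(v)=(\spec(v_n))_{n\in\NI},
\]
where $\spec(v_n)=\emptyset$ if $\mu(X_n)=0$.
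\end{df}

Our proof applies to every choice of the identification. For $p\neq2$, all choices give the same sequence. Indeed, the Banach--Lamperti theorem also holds for isometries between two spaces, so any two of the resulting maps $T$ are conjugate modulo null sets.

We need only one fact from dynamics.

\begin{lemma}\label{lma:tower}
Let $(X,\mu)$ be standard, let $n\in\NI$, and let $T$ be a Borel automorphism for which every point has period $n$. Let $B\subseteq\Z_n$ be finite. Then every Borel set $A$ with $\mu(A)>0$ contains a Borel set $E$ with $0<\mu(E)<\I$ such that the sets $T^k(E)$, for $k\in B$, are pairwise disjoint.
\end{lemma}

\begin{proof}
For $U$ in a countable base of the topology, put
\[
E_U=\{x\in A\cap U\colon T^{k-l}(x)\notin U\text{ for all distinct }k,l\in B\}.
\]
The sets $T^k(E_U)$, for $k\in B$, are pairwise disjoint. The sets $E_U$ cover $A$, because the finitely many points $T^{k-l}(x)$ all differ from $x$. So some $E_U$ has positive measure, and we take for $E$ a subset of it of finite positive measure.
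\end{proof}

\section{The algebra generated by an invertible isometry}

The next proposition contains both estimates.

\begin{prop}\label{prop:norm}
Let $(X,\mu)$ be standard and let $n\in\NI$. Let $u$ be an invertible isometry of $L^p(X,\mu)$, with $u^n=1$ if $n$ is finite. Let $r\colon X\to S^1$ be a Borel function such that $m_r$ commutes with $u$, and let $R$ be its essential range. Put $v=m_ru$, and let $f$ be a polynomial.
\begin{enumerate}
\item We have $\|f(v)\|\leq\max_{t\in R}\|f(ts_n)\|$.
\item Equality holds if $u$ is spatial over a map $T$ for which every point has period~$n$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $f(z)=\sum_{|j|\leq d}a_jz^j$, and let $C$ be the maximum in (1). Let $B_N$ be the image of $\{-N,\ldots,N\}$ in $\Z_n$. Note that $u^k$ is defined for $k\in\Z_n$, and that $f(v)=\sum_ja_jm_r^ju^j$.

(1). Let $\xi\in L^p(X,\mu)$ and $N\geq1$. For $x\in X$, define $\eta_x\in\ell^p(\Z_n)$ by $\eta_x(k)=(u^{-k}\xi)(x)$ for $k\in B_{N+d}$, and $\eta_x(k)=0$ otherwise. For $k\in B_N$ and almost every $x$,
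\[
(u^{-k}f(v)\xi)(x)=\sum_ja_jr(x)^j\eta_x(k-j)=\big(f(r(x)s_n)\eta_x\big)(k).
\]
Since $r(x)\in R$ almost everywhere, we get
\[
\sum_{k\in B_N}|(u^{-k}f(v)\xi)(x)|^p\leq C^p\|\eta_x\|^p=C^p\sum_{k\in B_{N+d}}|(u^{-k}\xi)(x)|^p .
\]
As $u$ is an isometry, integration over $X$ gives
\[
|B_N|\,\|f(v)\xi\|^p\leq C^p\,|B_{N+d}|\,\|\xi\|^p .
\]
The claim follows because $|B_{N+d}|/|B_N|\to1$ as $N\to\I$.

(2). Let $0\leq c<C$. Choose $t\in R$ and a unit vector $\eta\in\ell^p(\Z_n)$, supported in some $B_N$, with $\|f(ts_n)\eta\|>c$. The set
\[
A=\{x\in X\colon\|f(r(x)s_n)\eta\|>c\}
\]
is the preimage under $r$ of an open neighborhood of $t$, so it has positive measure. Choose $E\subseteq A$ as in Lemma~\ref{lma:tower} for $B=B_{N+d}$, and put $\xi=\sum_{k\in B}\eta(k)u^k\one_E$. Collecting powers of $u$, we find that $f(v)\xi=\sum_{k\in B}u^k\theta_k$, where
\[
\theta_k(x)=\one_E(x)\sum_ja_jr(x)^j\eta(k-j)=\one_E(x)\,\big(f(r(x)s_n)\eta\big)(k).
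\]
In the sums for $\xi$ and for $f(v)\xi$, the $k$-th term vanishes outside $T^k(E)$. These sets are disjoint and $u$ is an isometry, so $\|\xi\|^p=\mu(E)$ and
\[
\|f(v)\xi\|^p=\sum_{k\in B}\|\theta_k\|^p=\int_E\|f(r(x)s_n)\eta\|^p\,d\mu(x)\geq c^p\mu(E).
\]
Hence $\|f(v)\|\geq c$.
\end{proof}

We can now prove the theorem of Gardella and Thiel.

\begin{thm}\label{thm:main}
Let $p\in[1,\I)$, and let $v$ be an invertible isometry of a separable $L^p$-space. Then $\sigma=\sigma(v)$ is a spectral configuration with $\overline\sigma=\spec(v)$, and the Gelfand transform is an isometric isomorphism
\[
\Gamma\colon F^p(v,v^{-1})\to F^p(\sigma).
\]
Moreover, $F^p(v,v^{-1})$ has an isometric representation on $\ell^p$.
\end{thm}

\begin{proof}
Write $v\xi=h\cdot(\xi\circ T^{-1})$ as in Definition~\ref{df:sigmav}, and fix $n\in\NI$ with $\mu(X_n)>0$. We first define a $T$-invariant Borel function $r\colon X_n\to S^1$. If $n=\I$, take $r=1$. If $n$ is finite, then $v_n^n=m_g$, where $g(x)$ is the product of the values of $h$ on the orbit of $x$. The function $g$ is invariant, and $|g|=1$ almost everywhere because $m_g$ is an isometry. Take $r=e^{i\operatorname{Arg}(g)/n}$, so that $v_n^n=m_r^n$.

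Since $r$ is invariant, $m_r$ commutes with $v_n$. Therefore $u=m_r^{-1}v_n$ satisfies all the hypotheses of Proposition~\ref{prop:norm} on $X_n$. With $R=\spec(m_r)$ the essential range of $r$, we obtain
\begin{equation}\label{eq:vn}
\|f(v_n)\|=\max_{t\in R}\|f(ts_n)\|=\max_{t\in\Omega_nR}\|f(ts_n)\|
\end{equation}
for every polynomial $f$, where the second equality is \eqref{eq:rot}.

We claim that $\sigma_n=\Omega_nR$. By \eqref{eq:vn}, we have $\|f(\zeta v_n)\|=\|f(v_n)\|$ for $\zeta\in\Omega_n$. So the nonempty set $\sigma_n=\spec(v_n)$ is $\Omega_n$-invariant, by Remark~\ref{rem:spectra}(2). This proves the claim for $n=\I$. For finite $n$, the $\Omega_n$-invariant sets $\sigma_n$ and $\Omega_nR$ have the same image $\spec(v_n^n)=\spec(m_r^n)$ under $z\mapsto z^n$, so they coincide.

It follows that $\sigma$ is a spectral configuration, and that
\begin{equation}\label{eq:main}
\|f(v)\|=\sup_n\|f(v_n)\|=\|f\|_\sigma
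\end{equation}
for every polynomial $f$. Since $v=\bigoplus_nv_n$, we have $\overline\sigma\subseteq\spec(v)\subseteq S^1$. If $\sigma$ has infinite order then $\overline\sigma=S^1$, and otherwise the direct sum is finite. In both cases $\overline\sigma=\spec(v)$.

By \eqref{eq:main} and completeness, $f(v)\mapsto f|_{\overline\sigma}$ extends to an isometric isomorphism of $F^p(v,v^{-1})$ onto $F^p(\sigma)$. This extension and $\Gamma$ are continuous as maps into $C(\overline\sigma)$ and agree on polynomials, so they are equal.

Finally, choose a dense sequence $(t_{n,j})_{j\geq1}$ in each nonempty $\sigma_n$, with repetitions allowed. The isometry $w=\bigoplus_{n,j}t_{n,j}s_n$ acts on a copy of $\ell^p$, and $\|f(w)\|=\|f\|_\sigma=\|f(v)\|$ for every polynomial $f$. So $v\mapsto w$ extends to the required representation.
\end{proof}

\section{Application: the dichotomy}

The description of the algebras $F^p(\sigma)$ in parts (3) and (4) of Theorem~3.5 in \cite{GT} follows from the same estimates.

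\begin{prop}\label{prop:dichotomy}
Let $\sigma$ be a spectral configuration.
\begin{enumerate}
\item If $\ord(\sigma)<\I$, then $F^p(\sigma)=C(\overline\sigma)$ and $\|\cdot\|_\I\leq\|\cdot\|_\sigma\leq\ord(\sigma)\|\cdot\|_\I$.
\item If $\ord(\sigma)=\I$, then $F^p(\sigma)=F^p(\Z)$, with equal norms.
\end{enumerate}
\end{prop}

\begin{proof}
(1). Combine \eqref{eq:equiv} with the Stone--Weierstrass theorem.

(2). It suffices to compare the norms of a polynomial $f(z)=\sum_{|j|\leq d}a_jz^j$. Proposition~\ref{prop:norm}(1), for the group $\Z_\I$ and with $r=1$ and $u=ts_n$, gives $\|f(ts_n)\|\leq\|f(s_\I)\|$. Hence $\|f\|_\sigma\leq\|f(s_\I)\|$.

Conversely, let $\eta\in\ell^p(\Z)$ be supported in $\{-N,\ldots,N\}$. Choose $n\in\NI$ with $n>2(N+d)$ and $\sigma_n\neq\emptyset$, and put $w=ts_n$ for some $t\in\sigma_n$. The unit vectors $w^k\delta_0$, for $|k|\leq N+d$, have disjoint supports. So $\xi=\sum_k\eta(k)w^k\delta_0$ has norm $\|\eta\|$, and $f(w)\xi=\sum_k(f(s_\I)\eta)(k)w^k\delta_0$ has norm $\|f(s_\I)\eta\|$. Thus $\|f(s_\I)\eta\|\leq\|f\|_\sigma\|\eta\|$.
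\end{proof}

\begin{cor}
Let $v$ be an invertible isometry of an arbitrary $L^p$-space. Then either $\Gamma\colon F^p(v,v^{-1})\to C(\spec(v))$ is an isomorphism, or $v\mapsto s_\I$ extends to an isometric isomorphism $F^p(v,v^{-1})\cong F^p(\Z)$. In particular, $F^p(v,v^{-1})$ is semisimple.
\end{cor}

\begin{proof}
For each polynomial $f$ over $\Q(i)$, choose a sequence of unit vectors along which $f(v)$ approaches its norm. Enlarge these vectors to a countable set closed under $v$, $v^{-1}$, complex conjugation, absolute values and $\Q(i)$-linear combinations. Its closure $Y$ is a separable closed sublattice, and hence an $L^p$-space; see Section~15 of \cite{Lacey}. We have $v(Y)=Y$, and $\|f(v|_Y)\|=\|f(v)\|$ for all polynomials $f$. Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:dichotomy} to $v|_Y$.
\end{proof}

It remains to compare $F^p(\sigma)$ with $M^p(\sigma)$, which is the algebra written down in Definition~3.4 of \cite{GT}. Nothing above depends on this comparison.

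\begin{rem}\label{rem:definition}
By Proposition~\ref{prop:dichotomy}, the two algebras coincide if $\sigma$ has finite order or if $\sigma_\I=S^1$. Suppose then that $\sigma$ has infinite order and $\sigma_\I=\emptyset$, as happens for $v=\bigoplus_{n<\I}s_n$.

They still coincide if $p=2$, since $\|\cdot\|_\sigma$ is then the supremum norm. They also coincide if $p=1$. Indeed, by \eqref{eq:calculus}, the number $t^{-k}(f(ts_n)\delta_0)(k)$ is a Riemann sum for the Fourier coefficient $\widehat f(k)$. Letting $n\to\I$ with $t\in\sigma_n$, we get $\sum_k|\widehat f(k)|\leq\|f\|_\sigma$. So every $f\in M^1(\sigma)$ lies in $F^1(\Z)$.

For all other $p$ they differ. Let $f\in C(S^1)$ be a Fourier multiplier of $\ell^p(\Z)$ of norm $K$. Its Fej\'er means $f_j$ are averages of rotations of $f$, so $\|f_j\|_\sigma=\|f_j(s_\I)\|\leq K$. They converge uniformly to $f$, whence $\|f\|_\sigma\leq K$ by \eqref{eq:equiv}. Thus $M^p(\sigma)$ contains all continuous multipliers. For $p\in(1,\I)\setminus\{2\}$, however, there are continuous multipliers of $\ell^p(\Z)$ that do not belong to $F^p(\Z)$; see Zafran \cite{Zaf1,Zaf2}, and the earlier work \cite{FG} on this phenomenon. In this case the range of $\Gamma$ is a proper subalgebra of $M^p(\sigma)$, so the closure in Definition~\ref{df:conf} is necessary.
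\end{rem}

\end{document}
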